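# A direct computation of the quantum isometry group of the dual of a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhowmick and Skalski showed that the quantum isometry group of the word-length spectral triple on $\mathbb F_n$ is generated by partial isometries whose range and initial projections form a magic unitary. We give a short proof starting from the definition. One multiplication rule shows that the reduced words form a diagonal block in each tensor power of the generating matrix, and these blocks are the required unitary on $\ell^2(\mathbb F_n)$. This proves existence and the presentation together. We also prove, without tensor categories, that Wang's algebra $A_{2n}$ embeds in this quantum group.

## 1. The theorem

Let $\Gamma=\mathbb F_n$ with $n\ge1$, and let $S$ consist of the free generators and their inverses. The letters $a,b,c,x,y$ range over $S$, and $\bar x=x^{-1}$. Let $W_k$ be the set of elements $g$ of word length $|g|=k$. The spectral triple is $(\mathbb C[\Gamma],\mathcal H,\mathcal D)$, where $\mathcal H=\ell^2(\Gamma)$ carries the left regular representation $\lambda$ and $\mathcal D\delta_g=|g|\delta_g$.

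All C\*-algebras and homomorphisms are unital, and tensor products are minimal. We identify $M(K(\mathcal H)\otimes\mathcal B)$ with the adjointable operators on the Hilbert module $\mathcal H\otimes\mathcal B$. Such an operator $X$ is determined by its entries $X_{g,h}\in\mathcal B$, defined by $X(\delta_h\otimes1)=\sum_g\delta_g\otimes X_{g,h}$.

**Definition** ([BG]; [BS, Definition 2.1]). A *quantum family of orientation preserving isometries*, or briefly a *family*, is a separable C\*-algebra $\mathcal B$ with a unitary $U$ on $\mathcal H\otimes\mathcal B$ such that, for every state $\phi$ of $\mathcal B$:

1. $(\mathrm{id}\otimes\phi)(U)$ commutes with $\mathcal D$;
2. $(\mathrm{id}\otimes\phi)(\alpha_U(\lambda_g))\in\lambda(\Gamma)''$ for all $g$, where $\alpha_U(t)=U(t\otimes1)U^*$.

A morphism of families is a \*-homomorphism sending each $U_{g,h}$ to $U'_{g,h}$. The initial family, with the coproduct making its unitary a corepresentation, is denoted $\widetilde{\mathrm{QISO}}{}^+$. The *quantum isometry group* $\mathrm{QISO}^+(\Gamma,S)$ is its C\*-subalgebra generated by the entries of the operators $\alpha_U(\lambda_g)$.

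A *magic unitary* is a square matrix of projections in which every row and every column sums to $1$. Distinct entries in the same row or column are then orthogonal. Wang's algebra $A_{2n}$ [Wa] is the universal C\*-algebra of a magic unitary $(m_{a,x})_{a,x\in S}$, with coproduct $m_{a,x}\mapsto\sum_b m_{a,b}\otimes m_{b,x}$.

Call a matrix $u=(u_{a,x})_{a,x\in S}$ over a C\*-algebra *admissible* if

$$
u_{a,x}^*=u_{\bar a,\bar x},\qquad\text{and the elements } p_{a,x}:=u_{a,x}u_{a,x}^*\text{ form a magic unitary.}
$$

Its entries are partial isometries, so there is a universal C\*-algebra $\mathcal Q$ generated by the entries of an admissible matrix.

**Theorem.** *For every $n\ge 1$:*

**(a)** *The formula $\Delta(u_{a,x})=\sum_b u_{a,b}\otimes u_{b,x}$ makes $\mathcal Q$ a compact quantum group with fundamental unitary corepresentation $u$.*

**(b)** *The initial family exists and is the compact quantum group $\mathcal Q*C(\mathbb T)$. It is also initial among families given by corepresentations of compact quantum groups. Moreover $\mathrm{QISO}^+(\mathbb F_n,S)=(\mathcal Q,\Delta)$, acting on $C_r^*(\mathbb F_n)$ by $\lambda_x\mapsto\sum_a\lambda_a\otimes u_{a,x}$.*

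**(c)** *The homomorphism $A_{2n}\to\mathcal Q$, $m_{a,x}\mapsto p_{a,x}$, intertwines the coproducts and is injective.*

For $n=2$, order $S$ as $s,\bar s,t,\bar t$. Writing $P_X=XX^*$ and $Q_X=X^*X$, we have

$$
u=\begin{pmatrix}A&B&C&D\\B^*&A^*&D^*&C^*\\E&F&G&H\\F^*&E^*&H^*&G^*\end{pmatrix},\qquad
p=\begin{pmatrix}P_A&P_B&P_C&P_D\\Q_B&Q_A&Q_D&Q_C\\P_E&P_F&P_G&P_H\\Q_F&Q_E&Q_H&Q_G\end{pmatrix}.
$$

This is the presentation in [BS, Theorem 5.1], where the two middle rows of $p$ are listed in the opposite order. The action is written there with the transposed matrix. Admissibility is invariant under transposition, so this does not affect the presentation.

## 2. Earlier proofs and what is new

The theorem is known. It is due to Bhowmick and Skalski [BS], who write out the case $n=2$, except for the injectivity in (c). That part is due to Banica and Skalski [BaS1, §5], who call the quantum group $H^+(n,0)$. The existing proof has three substantial ingredients.

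* **Existence.** The theory of Bhowmick and Goswami [BG, Theorem 2.23 and Corollary 2.27] provides the universal object and identifies it with a universal trace-preserving action. A more algebraic existence proof for universal actions, using an infinite free product of universal unitary quantum groups and a Hopf ideal, is given in [BaS3, §2].
* **Preservation of length.** In [BS], the unreduced strings representing a given group element are partitioned by the position of their first cancellation, and then by prefix and suffix. The sum of coefficients over each piece is shown to vanish. The later, shorter account [BaS2, Proposition 2.2] refers back to this argument.
* **The copy of $A_{2n}$.** This is obtained in [BaS1] from an analysis of the category of corepresentations.

There is also a general route to preservation of length, due to Goswami and Mandal ([GM, Proposition 2.15] and [M, Lemma 2.16]; see also [RV, §3]). It uses an auxiliary universal quantum group, its Haar state, and invariance of orthogonal complements. It assumes that the homomorphism is already defined on $C_r^*(\Gamma)$, and it relies on [BG] for the identification with $\mathrm{QISO}^+$.

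**What is new here is the proof**, which uses none of these ingredients.

First, we construct the unitary on $\ell^2(\mathbb F_n)$ explicitly, as a direct sum of diagonal blocks of the matrices $u^{\otimes k}$. It commutes with $\mathcal D$ by construction, and conjugation by it is automatically continuous on the reduced algebra. This lets us list all families, so no existence theorem is needed. No sums over cancellation patterns occur, because each unwanted term is zero by itself.

Second, we prove injectivity in (c) by extending a faithful representation of $A_{2n}$ to $\mathcal Q$. This needs only the fact that all separable infinite-dimensional Hilbert spaces are isomorphic.

Several elementary steps are borrowed, and all are proved below. Normalising at the vector $\delta_e$ comes from [BG]. The comparison of coefficients showing that the relations are necessary is that of [BS]. The orthogonality relations behind rule (1) appear in [BS] and [BaS1, §3]. They are used to discard unreduced terms for powers of a single generator in the proof of [BaS2, Theorem 2.5]. The amplification used for (c) is a standard device for representing HNN extensions.

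## 3. Proof

### 3.1. Unwinding the definition

States separate the points of $\mathcal B$. Hence condition 1 says that $U_{g,h}=0$ whenever $|g|\ne|h|$. Equivalently, $U$ is *block diagonal*, with a unitary block for each finite set $W_k$.

In particular $q=U_{e,e}$ is unitary. Multiplying $U$ on the right by $1\otimes q'$, for any unitary $q'\in\mathcal B$, preserves the block form and does not change $\alpha_U$. So the families are exactly the products

$$U=V(1\otimes q),$$

where $q$ is a unitary and $V$ is a *normalised* family, meaning that $V_{e,e}=1$. This factorisation is unique.

**Lemma 1.** *Let $V$ be a block diagonal unitary with $V_{e,e}=1$, and put $T_g=\sum_h\lambda_h\otimes V_{h,g}$, a finite sum. Then $V$ is a family if and only if $T_gT_h=T_{gh}$ for all $g,h$. In that case $\alpha_V(\lambda_g)=T_g$.*

*Proof.* Put $\Omega=\delta_e\otimes1$. Then $V\Omega=\Omega$ and $V(\delta_g\otimes1)=T_g\Omega$.

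If $T$ is multiplicative, then $V(\lambda_g\otimes1)$ and $T_gV$ both send $\delta_h\otimes1$ to $T_{gh}\Omega$. Thus $\alpha_V(\lambda_g)=T_g$, and condition 2 holds.

Conversely, let $V$ be a family and put $X=\alpha_V(\lambda_g)$. Then $X\Omega=V(\delta_g\otimes1)$, so $X_{h,e}=V_{h,g}$. By condition 2, the slices of $X$ commute with right translations, so $X_{hf,f}=X_{h,e}$ for all $f,h\in\Gamma$. Hence $X=T_g$. Since $\alpha_V$ is multiplicative, so is $T$. ∎

### 3.2. The multiplication rule

Let $u$ be admissible. The partial isometry $u_{a,x}$ has range projection $p_{a,x}$ and initial projection $p_{\bar a,\bar x}$. Therefore

$$u_{a,x}u_{b,y}=u_{a,x}\,p_{\bar a,\bar x}\,p_{b,y}\,u_{b,y}.$$

Orthogonality along the rows and columns of $p$ gives

$$
\boxed{\,u_{a,x}\,u_{b,y}=0\quad\text{if exactly one of } ab,\ xy \text{ equals } e.\,}\tag{1}
$$

If both equal $e$, the product is $p_{a,x}$. It follows that $u$ is unitary:

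$$
(uu^*)_{a,b}=\sum_x u_{a,x}u_{\bar b,\bar x}=\delta_{a,b}\sum_xp_{a,x}=\delta_{a,b},
$$

$$
(u^*u)_{x,y}=\sum_a u_{\bar a,\bar x}u_{a,y}=\delta_{x,y}\sum_ap_{\bar a,\bar x}=\delta_{x,y}.
$$

### 3.3. All families

**Proposition 2.** *Taking the block indexed by $W_1=S$ is a bijection from normalised families over $\mathcal B$ to admissible matrices over $\mathcal B$. Its inverse is given, on reduced words of equal length, by*

$$
V_{a_1\cdots a_k,\;x_1\cdots x_k}=u_{a_1,x_1}\cdots u_{a_k,x_k}.\tag{2}
$$

*Proof. From a matrix to a family.* Let $u$ be admissible. Let $u^{\otimes k}$ be the matrix indexed by all strings in $S^k$, reduced or not, with entries $u_{a_1,x_1}\cdots u_{a_k,x_k}$. It is unitary, being the product of $k$ copies of $u$ placed in the successive matrix legs of $M_S(\mathbb C)^{\otimes k}\otimes\mathcal B$.

Suppose that one of the two strings indexing an entry is reduced and the other is not. At some position the unreduced string cancels and the reduced one does not, so the entry is zero by (1).

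Thus the reduced words form a diagonal block of $u^{\otimes k}$, and this block is therefore unitary. So (2) defines a block diagonal unitary $V$ with $V_{e,e}=1$.

Define $T_g$ as in Lemma 1, so that $T_x=\sum_a\lambda_a\otimes u_{a,x}$. By (1),

$$
T_xT_{\bar x}=\sum_{a,b}\lambda_{ab}\otimes u_{a,x}u_{b,\bar x}=1\otimes\sum_ap_{a,x}=1\qquad(x\in S).
$$

Since $\Gamma$ is free, $x\mapsto T_x$ extends to a representation of $\Gamma$. For a reduced word $g=x_1\cdots x_k$, its value is

$$
T_{x_1}\cdots T_{x_k}=\sum_{a_1,\dots,a_k}\lambda_{a_1\cdots a_k}\otimes u_{a_1,x_1}\cdots u_{a_k,x_k}=T_g,
$$

because only reduced strings contribute. By Lemma 1, $V$ is a family.

*From a family to a matrix.* Let $V$ be a normalised family, and let $u$ be its unitary block indexed by $S$. By Lemma 1, $g\mapsto T_g=\alpha_V(\lambda_g)$ is a unitary representation. So $u$ determines every $T_g$, and hence determines $V$.

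Put $p_{a,x}=u_{a,x}u_{a,x}^*$. Comparing coefficients in $T_x^*=T_{\bar x}$, $T_x^*T_x=1$ and $T_xT_x^*=1$ gives, respectively,

$$
u_{a,x}^*=u_{\bar a,\bar x},\qquad u_{a,x}^*u_{b,x}=0\quad(a\neq b),\qquad \sum_ap_{a,x}=1.
$$

The middle identity holds because, for $a\ne b$, the word $\bar ab$ is reduced and determines $(a,b)$. The last two identities give $p_{a,x}=p_{a,x}\sum_bp_{b,x}=p_{a,x}^2$. Finally, $\sum_xp_{a,x}=(uu^*)_{a,a}=1$. Thus $u$ is admissible. ∎

### 3.4. Proof of (a) and (b)

We use the standard test for the compact quantum group axioms (see [MVD, §3]). A matrix $v$ is a *corepresentation* of a \*-homomorphism $\Delta:\mathcal A\to\mathcal A\otimes\mathcal A$ if $\Delta(v_{i,j})=\sum_kv_{i,k}\otimes v_{k,j}$.

> **Test.** If $\mathcal A$ is generated by a self-adjoint set of entries of finite-dimensional unitary corepresentations, then $(\mathcal A,\Delta)$ is a compact quantum group.

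Indeed, products of such entries are entries of tensor products, so the entries of unitary corepresentations span a dense subspace. Coassociativity holds on these entries. The two density axioms follow from

$$
v_{i,j}\otimes1=\sum_k\Delta(v_{i,k})(1\otimes v_{j,k}^*),\qquad 1\otimes v_{i,j}=\sum_k(v_{k,i}^*\otimes1)\Delta(v_{k,j}).
$$

**Part (a).** Let $u$ now be the generating matrix of $\mathcal Q$, and put $w_{a,x}=\sum_bu_{a,b}\otimes u_{b,x}$. Then $w_{a,x}^*=w_{\bar a,\bar x}$, and (1) gives

$$
w_{a,x}w_{a,x}^*=\sum_{b,c}u_{a,b}u_{\bar a,c}\otimes u_{b,x}u_{c,\bar x}=\sum_bp_{a,b}\otimes p_{b,x}.\tag{3}
$$

The right side is a sum of mutually orthogonal projections, and summing it over $a$ or over $x$ gives $1$. So $w$ is admissible and $\Delta$ exists. The matrix $u$ is unitary and its set of entries is self-adjoint, so the test proves (a).

**Part (b).** By §3.1 and Proposition 2, families $U$ over $\mathcal B$ correspond bijectively to pairs consisting of an admissible matrix and a unitary $q$. In one direction, $U_{g,h}=V_{g,h}\,q$ with $V$ given by (2). In the other, $q=U_{e,e}$ and the matrix is $(U_{a,x}q^*)$.

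These formulas commute with \*-homomorphisms. The initial family therefore exists and corresponds to the universal pair. That is, it is

$$\widetilde{\mathcal Q}=\mathcal Q*C(\mathbb T),\qquad U=V(1\otimes z),$$

where $z$ is the unitary generator of $C(\mathbb T)$. The map $\mathcal Q\to\widetilde{\mathcal Q}$ is injective, since $z\mapsto1$ gives a left inverse.

Extend $\Delta$ by $\Delta(z)=z\otimes z$. The test, applied to $u$, $z$ and $z^*$, shows that $\widetilde{\mathcal Q}$ is a compact quantum group. Each block of $V$ is a direct summand of the corepresentation $u^{\otimes k}$, so $V$ and $U$ are corepresentations. If another family is a corepresentation, the unique morphism to it intertwines the coproducts on the entries of $U$. These entries generate $\widetilde{\mathcal Q}$, which proves the second universal property.

By Lemma 1, the entries of the operators $\alpha_U(\lambda_g)=T_g$ are the elements $V_{h,g}$. By (2), they generate exactly $\mathcal Q$. Hence $\mathrm{QISO}^+(\mathbb F_n,S)=(\mathcal Q,\Delta)$.

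Finally, $\alpha_U$ restricts to a \*-homomorphism $\alpha:C_r^*(\Gamma)\to C_r^*(\Gamma)\otimes\mathcal Q$ with the stated values on the generators. It is an action. The identity $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$ holds on the generators, and the density condition follows from $\lambda_h\otimes1=\sum_g\alpha(\lambda_g)(1\otimes V_{h,g}^*)$. ∎

### 3.5. Proof of (c)

The map $j:A_{2n}\to\mathcal Q$, $m_{a,x}\mapsto p_{a,x}$, exists by universality. It intertwines the coproducts by (3).

Each $m_{a,x}$ is nonzero, because some permutation matrix has a $1$ in position $(a,x)$. Represent $A_{2n}$ faithfully, with infinite multiplicity, on a separable Hilbert space $\mathcal K$. Then every $m_{a,x}$ has separable infinite-dimensional range.

The involution $(a,x)\mapsto(\bar a,\bar x)$ has no fixed points. For one pair $(a,x)$ in each orbit, choose a partial isometry $v_{a,x}$ on $\mathcal K$ with initial projection $m_{\bar a,\bar x}$ and range projection $m_{a,x}$. Put $v_{\bar a,\bar x}=v_{a,x}^*$.

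Then $v_{a,x}v_{a,x}^*=m_{a,x}$ for all $a,x$. So $v$ is admissible and defines a representation $\rho$ of $\mathcal Q$ on $\mathcal K$. The composite $\rho\circ j$ is the faithful representation we started with, so $j$ is injective. This completes the proof of the theorem. ∎

## 4. Two complements

Neither is needed for the theorem.

### 4.1. The definition by actions

Later papers often define the quantum isometry group as the universal compact quantum group acting on $C_r^*(\Gamma)$ and preserving word length. The proof above also covers this definition.

Let $\beta$ be such an action of a compact quantum group $\mathcal B$. Write $\beta(\lambda_g)=\sum_{|h|=|g|}\lambda_h\otimes V_{h,g}$, and let $V_k$ be the block indexed by $W_k$. Taking the coefficient of $\lambda_e$ in $\beta(\lambda_g)^*\beta(\lambda_h)=\beta(\lambda_{g^{-1}h})$ gives $V_k^*V_k=1$.

The span of $\beta(C_r^*(\Gamma))(1\otimes\mathcal B)$ is dense. Taking the coefficients indexed by $W_k$ shows that the isometry $V_k$ has dense range in $\mathcal B^{W_k}$, so it is unitary.

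By Lemma 1, $V$ is a normalised family. By Proposition 2, $\beta=(\mathrm{id}\otimes\pi)\alpha$ for a unique \*-homomorphism $\pi:\mathcal Q\to\mathcal B$. It intertwines the coproducts because the action identity makes $V_1$ a corepresentation.

### 4.2. Existence for every finitely generated group

Bhowmick and Skalski also deduce from [BG] that $\mathrm{QISO}^+(\Gamma,S)$ exists for every group $\Gamma$ with a finite symmetric generating set $S$. This follows directly from §3.1, which did not use freeness.

Let $\mathcal Q_\Gamma$ be the universal C\*-algebra generated by the entries of a block diagonal unitary $V$, subject to

$$
V_{e,e}=1,\qquad V_{f,gh}=\sum_{g'h'=f}V_{g',g}V_{h',h}\qquad(f,g,h\in\Gamma).
$$

It exists because the sums are finite, the generators are contractions, and the identity matrix is a solution. The relations say exactly that $T_gT_h=T_{gh}$. By §3.1, the algebra $\mathcal Q_\Gamma*C(\mathbb T)$ with the unitary $V(1\otimes z)$ is the initial family.

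The matrix $V'_{h,g}=\sum_fV_{h,f}\otimes V_{f,g}$ is a block diagonal unitary with $V'_{e,e}=1$. Its operators $T'_g=(\alpha_V\otimes\mathrm{id})(T_g)$ are multiplicative in $g$. Hence $V\mapsto V'$ defines a \*-homomorphism $\Delta$.

The identity $T_g^*=T_{g^{-1}}$ gives $V_{h,g}^*=V_{h^{-1},g^{-1}}$, so the test of §3.4 applies. Setting $\Delta(z)=z\otimes z$ and concluding as in part (b), we obtain $\mathrm{QISO}^+(\Gamma,S)=(\mathcal Q_\Gamma,\Delta)$.
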